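\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Finding Fourier Coefficients and Weighted Hypergraphs\\ by Combinatorial Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact recovery, from evaluations, of a function $f:\{0,1\}^n\to\R$ that has degree at most $d$ and at most $m$ non-zero Fourier coefficients. Coin weighing is a case of $d=1$, and finding a weighted graph by additive queries is a case of $d=2$. We give a randomized polynomial time algorithm that, for all $n,m,d$ and arbitrary real coefficients, asks
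$$O\Big(md+\frac{md\log (n/d)}{\log m}\Big)$$
queries, with an absolute constant. This improves the $O(md\log n)$ bound of Amrollahi, Zandieh, Kapralov and Krause. The new bound is optimal for every degree when $m$ is polynomial in $n$, and for every $n$ when $d\geq 2\log m$. In the latter range, deterministic algorithms and non-adaptive algorithms both need $\Omega(md\log(2n/d))$ queries.

As a consequence, a hypergraph of any constant rank with $m$ edges and arbitrary real weights can be found in polynomial time using the optimal number $O(\frac{m\log n}{\log m})$ of additive queries. Bshouty and Mazzawi listed this problem as open even for unweighted hypergraphs.
\end{abstract}

\section{Introduction}

\subsection{Fourier Coefficient Finding Problem}

Every function $f:\F_2^n\to\R$ has a unique expansion
$$f(x)=\sum_{\xi\in S}c(\xi)\chi_\xi(x),\qquad \chi_\xi(x)=(-1)^{\xi\cdot x},\qquad c(\xi)\neq0 \mbox{ for } \xi\in S .$$
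The elements of $S$ are the \emph{terms} of $f$, and the largest Hamming weight of a term is the \emph{degree} of $f$. Suppose $f$ is hidden, and we know only that it has at most $m\geq2$ terms and degree at most $d$. A query asks the value of $f$ at one point. The task is to find all terms and their coefficients. An algorithm is \emph{non-adaptive} if it chooses all queries in advance. Logarithms are in base 2, and an arithmetic operation or a comparison of real numbers takes unit time.

This is the exact sparse Walsh--Hadamard transform with a bound on the degree. It contains two classical search problems. The total weight of a set of coins is a function of degree 1. The total weight of the edges of a graph inside a set of vertices, called an \emph{additive query}, is a function of degree 2.

For these two problems a binary search uses $O(m\log n)$ queries. However, one answer may carry about $\log m$ bits, and much of the literature is about saving this factor. The work goes back to Lindstr\"om \cite{L65} and Cantor and Mills \cite{CM66} for coins, and to Grebinski and Kucherov \cite{GK00} for graphs. Choi and Kim \cite{CK10} and Bshouty and Mazzawi \cite{BM11} showed that $O(\frac{m\log n}{\log m})$ queries determine a weighted graph. Optimal polynomial time algorithms were given by Bshouty \cite{B09} for coins of equal weight and by Mazzawi \cite{M10} for unweighted graphs. Kim \cite{K12}, whose paper is our starting point, gave one for graphs whose weights are bounded above and below in absolute value. Choi \cite{C13} then removed the condition on the weights.

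For higher degree, the polynomial time algorithms we know of do not save the factor $\log m$. Kushilevitz and Mansour \cite{KM93} gave a general method for finding large Fourier coefficients. For constant $d$, Choi, Jung and Kim \cite{CJK11} used $O(m\log n)$ queries, and for general $d$, Amrollahi, Zandieh, Kapralov and Krause \cite{AZKK19} used $O(md\log n)$. Our main result is the following.

\begin{theorem}\label{main}
Let $1\leq d\leq n$ and $m\geq2$. Suppose $f:\F_2^n\to\R$ has at most $m$ terms and degree at most $d$. There is a randomized algorithm, running in time polynomial in $n$ and $m$, that asks
$$O\Big(md+\frac{md\log(n/d)}{\log m}\Big)$$
queries and finds all terms and coefficients of $f$ with probability at least $0.99$. The implied constant is absolute. The probability can be raised to $1-1/m$ if the bounds on time and queries are taken in expectation.
\end{theorem}

Both summands are needed. Let $\Q(n,m,d)$ be the least number of queries with which a randomized algorithm, of any running time, finds every such $f$ with probability at least $2/3$.

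\begin{theorem}\label{lower}
Let $1\leq d\leq n$ and $2\leq m\leq\sum_{j\leq d}\binom nj$.

\mn
(a) $\Q(n,m,d)=\Omega\big(m+\frac{md\log(n/d)}{\log m}\big)$.

\mn
(b) If $d\geq2\log m$, then $\Q(n,m,d)=\Omega(md)$.

\mn
(c) If $d\geq2\log m$, then every deterministic algorithm, and every non-adaptive randomized algorithm, needs $\Omega(md\log(2n/d))$ queries.
\end{theorem}

\begin{corollary}\label{tight}
Under the same hypotheses, if $d\geq 2\log m$, or if $m\leq n^{C}$ for a constant $C$, then
$$\Q(n,m,d)=\Theta\Big(md+\frac{md\log(n/d)}{\log m}\Big).$$
\end{corollary}

The lower bounds are short counting arguments. Part (a) is the usual information bound (cf.\ \cite{BM10,CJK11}). Part (b) uses indicators of subspaces, as Haviv and Regev \cite{HR15} did for random samples. The contribution of this paper lies mainly in the algorithm that meets these bounds.

\subsection{Hypergraph Finding Problem}

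A weighted hypergraph of rank $d$ has edges of size at most $d$, each with a non-zero real weight. An additive query returns the total weight of the edges contained in a chosen set of vertices. For constant rank, Bshouty and Mazzawi \cite{BM10} proved that $O(\frac{m\log n}{\log m})$ queries determine the hypergraph, which is optimal. Their proof gives no efficient way to find it. They listed the existence of an optimal polynomial time algorithm as open for rank above 2, even with adaptive queries and unit weights.

Recently, Erginbas, Kang, Polito and Ramchandran \cite{EKPR26} gave a deterministic polynomial time algorithm with $O(md\log(n/d))$ queries for every rank, assuming that no non-empty set of weights sums to zero. This is a factor $\log m$ above their lower bound. We remove that factor for constant rank, with no assumption on the weights.

\begin{corollary}\label{hyper}
Fix $d$, and let $2\leq m\leq n^d$. There is a randomized polynomial time algorithm that asks $O(\frac{m\log n}{\log m})$ additive queries and, with probability at least $0.99$, finds any hypergraph of rank $d$ with $n$ vertices, at most $m$ edges and arbitrary real weights.
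\end{corollary}

\subsection{Coin Weighing and the Method}

Regard $S$ as a $0,1$ matrix with one row for each term and one column for each variable. A column with $m/L$ ones holds about $(m/L)\log L$ bits. We want to find it with only $O(m/L)$ queries on average. To do so, we hash the rows into bins and put the columns into small random groups. A row seldom has two ones in the same group. Hence, within one bin and one group, $f$ is usually linear and the search is a coin weighing problem. All bins must share the same weighings, so we use the following non-adaptive tool.

\begin{lemma}\label{coin}
Let $\ka\geq2$ be an integer, and suppose there are at most $\ka^5$ coins. One can choose $O(\ka)$ random sets of coins with the following property. For any fixed real weights, at most $\ka$ of them non-zero, a polynomial time decoder finds all weights from the total weights of the sets with probability at least $1-\ka^{-10}$.
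\end{lemma}

The right number of bins depends on $L$, which is unknown and varies from column to column. There are about $\log\log m$ relevant scales, and we cannot pay the full price at each one. We therefore go from sparse columns to dense ones, and retire a column once it has been found.

The main difficulty is to decide when a column has been found. Because of cancellation, a dense column can look sparse at almost all points. We prove that such a column is exposed by points drawn from a second distribution, namely the squared Fourier transform of the \emph{signs} of the coefficients. This test works however widely the absolute values of the coefficients vary.

Several ingredients are standard. Hashing a spectrum by restriction to a subspace is used in \cite{GOSSW11,AZKK19}. Voting over hash tables is as in \cite{CCF04}, peeling is as in \cite{GM11}, and repeated halving of the number of terms is as in \cite{HIKP12}. The second distribution is a form of length-squared sampling \cite{FKV04}.

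Section \ref{pre} collects basic tools, and Section \ref{scoin} proves Lemma \ref{coin}. Section \ref{scol} contains the central algorithm. Theorem \ref{main} and Corollary \ref{hyper} are proved in Section \ref{sfour}, and the lower bounds in Section \ref{slow}.

\section{Preliminaries}\label{pre}

For a vector $g:\F_2^b\to\R$, let $g^*(y)=\sum_u g(u)\chi_u(y)$. Thus $f=c^*$, where $c$ is extended by zero outside $S$. Norms and inner products of vectors are unnormalized sums, so that Parseval's identity reads $\E_y[g^*(y)e^*(y)]=\langle g,e\rangle$. A vector is \emph{$s$-sparse} if it has at most $s$ non-zero entries.

For a linear map $\pi:\F_2^b\to\F_2^{b'}$, the \emph{table} $\pi g$ is defined by
$$(\pi g)(w)=\sum_{u:\,\pi u=w}g(u).$$
It has $B=2^{b'}$ \emph{bins} $w$. In a \emph{random table}, $\pi$ is a uniformly random linear map. Two distinct points then share a bin with probability $1/B$. For every $y\in\F_2^b$,
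\begin{equation}\label{hash}
\big(\pi(g\chi_y)\big)^*(x)=g^*(y+\pi^{T}x).
\end{equation}
So a table of $g\chi_y$ can be computed from $B$ values of $g^*$. Tables of $\F_2$-valued vectors are defined in the same way. Any finite index set may be regarded as a subset of some $\F_2^b$.

The next three lemmas are standard. Their proofs are in the Appendix.

\begin{lemma}\label{basic}
Let $g:\F_2^b\to\R$, and let $y$ be uniformly random.

\mn
(a) If $g\neq0$, then $\Pr[g^*(y)\neq0]\geq\|g\|_2^2/\|g\|_1^2\geq1/|\supp g|$.

\mn
(b) If $g\neq 0$ and $g^*$ has degree at most $j$, then $\Pr[g^*(y)\neq0]\geq2^{-j}$.

\mn
(c) If $g$ is supported on a known set $U$, then $g$ can be found from $|U|$ values of $g^*$, in time polynomial in $2^b$.
\end{lemma}

In the following two lemmas, $g$ is a fixed $s$-sparse vector, with real or $\F_2$ entries, supported on a known set of size at most $N$. The number $s>0$ need not be an integer. Given tables $\pi_1g,\dots,\pi_Rg$, the \emph{majority estimate} of $g(u)$ is the value taken by more than half of the $(\pi_jg)(\pi_ju)$, or $0$ if there is no such value.

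\begin{lemma}\label{maj}
With $R$ independent random tables of $B$ bins each, the majority estimate of any given entry is wrong with probability at most $(4s/B)^{R/2}$.
\end{lemma}

\begin{lemma}\label{exact}
Let $0<\delta<1$. One can choose random tables, independently of $g$, with
$$O\Big(s\log\frac{N/s+2}{\delta}\Big)$$
bins in total, from which $g$ is found in polynomial time with probability at least $1-\delta$.
\end{lemma}

We also need Bonami's inequality \cite{B70} (see \cite[Chapter 9]{O14}). It states that a function $\phi$ of degree at most $d$ satisfies $\E[\phi^4]\leq9^d\,\E[\phi^2]^2$. Together with the Cauchy--Schwarz inequality and Parseval's identity, it gives the following.

\begin{lemma}\label{bon}
If $p,p':\F_2^n\to\R$ are supported on points of weight at most $d$, then their convolution satisfies $\|p*p'\|_2^2\leq9^d\|p\|_2^2\|p'\|_2^2$.
\end{lemma}

\section{Coin Weighing Problem}\label{scoin}

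In this section we prove Lemma \ref{coin}. Let $w_i$ be the weight of coin $i$, and call the coin \emph{counterfeit} if $w_i\neq0$. Take a prime $q$ with $16\ka\leq q^2\leq100\ka$. The affine plane $\F_q^2$ lets us use multipliers as large as $q-1$ at a constant cost per equation.

\begin{lemma}\label{plane}
Suppose each coin $i$ is given a point $P(i)\in\F_q^2$ and an integer $0\leq a_i<q$. Then $2q^2+q$ non-adaptive weighings determine the sums $\sum_{i:P(i)=P}a_iw_i$ for all $P\in\F_q^2$.
\end{lemma}

\begin{proof}
Choose a set $\Lambda_i$ of $a_i$ lines through $P(i)$. For each line $\ell$, weigh the coins $i$ with $\ell\in\Lambda_i$. For each point $P$, weigh the coins $i$ such that $P\neq P(i)$ and $P$ lies on a line of $\Lambda_i$.

Add the results for all lines through $P$. Coin $i$ is counted $a_i$ times if $P(i)=P$. Otherwise it is counted once if $P$ lies on a line of $\Lambda_i$, and not at all if it does not, since two points lie on exactly one line. Subtracting the result for the point $P$ leaves the required sum.
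\end{proof}

\noindent
{\bf Weighings.} Give each coin 14 points $P_1(i),\dots,P_{14}(i)$ of the plane and a tag $z_i\in\{0,\dots,q^{40}-1\}$, all uniform and independent. Apply Lemma \ref{plane} for each $j$, with the multiplier 1 and with each base $q$ digit of the tags. Using $O(\ka)$ weighings, we obtain
$$\alpha_j(P)=\sum_{i:P_j(i)=P}w_i\qquad\mbox{and}\qquad\alpha'_j(P)=\sum_{i:P_j(i)=P}z_iw_i$$
for all $j$ and $P$.

\mn
{\bf Decoder.} Find the first pair $(j,i)$ such that $P=P_j(i)$ satisfies $\alpha_j(P)\neq0$ and $\alpha'_j(P)=z_i\alpha_j(P)$. Declare $w_i=\alpha_j(P)$ and subtract this coin from all sums. Repeat until there is no such pair or $\ka$ steps have been made. Declare all other weights to be $0$.

\begin{proof}[Proof of Lemma \ref{coin}]
Consider an ideal decoder that takes the first pair $(j,i)$ for which $i$ is the only remaining counterfeit coin at $P_j(i)$ under the map $P_j$. Its run does not depend on the tags.

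The ideal decoder can get stuck only on a set of $s\geq2$ counterfeit coins that occupies at most $s/2$ points under each $P_j$. For a fixed set and a fixed $j$, at least $s/2$ of the coins must land on a point already occupied. This has probability at most $2^s(s/q^2)^{s/2}\leq(s/4\ka)^{s/2}$. As $(s/4\ka)^s$ decreases for $2\leq s\leq\ka$, the probability of getting stuck is at most
$$\sum_{s=2}^{\ka}\Big(\frac{e\ka}{s}\Big)^s\Big(\frac{s}{4\ka}\Big)^{7s}\leq\sum_{s=2}^\ka\Big(\frac s{4\ka}\Big)^{6s}\leq\frac{\ka}{(2\ka)^{12}}.$$

Now fix a state of the ideal run. Every pair eligible for the ideal decoder passes the test of the actual decoder. If another pair $(j,i)$ passes, then some remaining counterfeit coin $i'\neq i$ lies at $P_j(i)$. The equation $\alpha'_j(P)=z_i\alpha_j(P)$ then determines $z_{i'}$ from the other tags, so it holds with probability at most $q^{-40}$. Thus the two runs differ with probability at most $14\ka^6q^{-40}$. The two bounds add up to less than $\ka^{-10}$.
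\end{proof}

\section{Finding Columns}\label{scol}

In this section $f$ has degree at most $d$ and at most $m$ terms, where $m\geq1$ is real. Let $0<\eps\leq1/20$. Let $M$ be the least power of two with $M\geq m/\eps^{20}$, and let $L_0$ be the largest power of two with $L_0\leq M^{1/10}$.

We call a point $v\in\F_2^n$ a \emph{direction}, and say that a term $\xi$ \emph{meets} $v$ if $\xi\cdot v=1$. We are given an integer $D\geq d$ and directions $v_i$, $i\in I$, such that
\begin{equation}\label{hyp}
|I|\leq DL_0,\qquad\mbox{and each term meets $v_i$ for at most $D$ indices $i$.}
\end{equation}
Let $S_i$ be the set of terms meeting $v_i$. Then $\sum_i|S_i|\leq DM$. Our goal is to find all the bits $\xi\cdot v_i$ for most terms $\xi$, using $O(DM)$ queries when $\eps$ is fixed.

\subsection{Labels}

A \emph{labelling} consists of a linear map $h:\F_2^n\to\F_2^b$ with $2^b\leq M^2$, a known set $U\supseteq h(S)$ with $|U|\leq M$, and the known table $hc$. The \emph{label} of $\xi$ is $h\xi$. Let $n_u$ be the number of terms with label $u$. A term is \emph{isolated} if no other term has its label. Let
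$$\sigma(u)=\operatorname{sign}\,(hc)(u)\in\{-1,0,1\}.$$

The \emph{column} of a direction $v$ is the vector $g_v$, supported on $U$, given by
\begin{equation}\label{col}
g_v(u)=\sum_{h\xi=u,\ \xi\cdot v=1}c(\xi),\qquad\mbox{so that}\qquad g_v^*(y)=\frac{f(h^Ty)-f(h^Ty+v)}2 .
\end{equation}
We write $g_i$ for $g_{v_i}$. One value of $g_v^*$ costs two queries. Hence any column can be \emph{read directly} with at most $2M$ queries, by Lemma \ref{basic}(c). If $\xi$ is isolated, then
\begin{equation}\label{bit}
\xi\cdot v=1\quad\mbox{if and only if}\quad g_v(h\xi)\neq0 .
\end{equation}

Part (b) of the next lemma is the basis of our test. It says that if a sparse guess for a column leaves a widely spread error, then the error is correlated with $\sigma$.

\begin{lemma}\label{label}
Using $O(DM)$ queries, one obtains with probability $1-O(\eps)$ a labelling with the following properties.

\mn
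(a) At most $\eps m$ terms are not isolated, and $\sum_un_u^2\leq M$.

\mn
(b) Let $i\in I$, let $\tau$ be a power of two with $\sqrt M\leq\tau\leq M$, and let $g$ be any $\tau$-sparse vector. Then $e=g_i-g$ satisfies
$$\|e\|_1\leq2|\langle e,\sigma\rangle|+10\sqrt\tau\,\|e\|_2 .$$
\end{lemma}

\begin{proof}
Choose $h$ uniformly at random, with $b$ as follows.

If $D\geq\frac1{10}\log M$, let $2^b=M^2$. Then $h$ is injective on $S$ with probability at least $1-\eps$. Find $hc$ by Lemma \ref{exact} with $s=m$ and $\delta=\eps$, and let $U$ be its support. By (\ref{hash}), this takes $O(m\log M)=O(DM)$ queries.

If $D<\frac1{10}\log M$, let $2^b=M$ and $U=\F_2^b$, and compute $hc$ with $M$ queries.

In both cases, the expected number of ordered pairs of distinct terms with equal labels is at most $m^2/M\leq\eps^2m$. With probability at least $1-\eps$ there are at most $\eps m$ such pairs, which gives (a).

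For (b), fix $i$ and $\tau$. If $|S_i|<10\tau$, then $e$ is $11\tau$-sparse, and the Cauchy--Schwarz inequality suffices. Otherwise, let $a$ be the $(10\tau)$-th largest of the numbers $|c(\xi)|$, $\xi\in S_i$. Put $p(\xi)=\min\{|c(\xi)|,a\}$ on $S_i$ and $p=0$ elsewhere, and let $P=\|p\|_1$. Then
$$P\geq10\tau a\qquad\mbox{and}\qquad\|p\|_2^2\leq aP\leq\frac{P^2}{10\tau}.$$
Define
$$X=\sum_{\xi\in S_i}p(\xi)(n_{h\xi}-1)=\sum_{v\neq0}(p*1_S)(v)\,1[hv=0].$$

We claim that, with probability $1-O(\eps)$, we have $X\leq P/10$ for all such $i$ and $\tau$. In the first case $X=0$ whenever $h$ is injective on $S$. In the second case the events $hv=0$, $v\neq0$, are pairwise independent and have probability $1/M$. Thus $\E X\leq Pm/M\leq P/20$, and by Lemma \ref{bon},
$$\operatorname{Var}X\leq\frac{\|p*1_S\|_2^2}M\leq\frac{9^dP^2}{10\tau}.$$
Here $9^d\leq9^D\leq M^{0.32}$. Chebyshev's inequality gives $\Pr[X>P/10]\leq40M^{-0.18}$. There are at most $M^{0.1}\log^2M$ pairs $(i,\tau)$, so the total failure probability is $O(M^{-0.05})=O(\eps)$. This proves the claim.

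Assume $X\leq P/10$, and let $g$ be any $\tau$-sparse vector. Let $Z$ consist of $\supp g$ and the labels of the non-isolated $\xi\in S_i$ with $|c(\xi)|>a$. Then $|Z|\leq11\tau$. Write $\|e\|_1=E_0+E_1+E_2$, where $E_0$ is the sum of $|e(u)|$ over $Z$, $E_1$ is the sum over the labels outside $Z$ of isolated terms of $S_i$, and $E_2$ is the rest. We have
$$E_0\leq\sqrt{11\tau}\,\|e\|_2,\qquad E_1\geq P-X-\tau a\geq0.8P,\qquad E_2\leq X\leq E_1/8 .$$
At each label counted in $E_1$, the sign of $e(u)$ is $\sigma(u)$. Hence $\langle e,\sigma\rangle\geq\frac78E_1-E_0$, and
$$\|e\|_1\leq\tfrac98E_1+E_0\leq2\langle e,\sigma\rangle+3E_0 .$$
Since $3\sqrt{11}<10$, (b) follows.
\end{proof}

A labelling satisfying (a) and (b) is called \emph{good}. For the rest of this section we fix a good labelling.

\subsection{Tables of Many Columns}

The algorithm works in rounds. A round has a power of two $L\leq L_0$ and a set $A\subseteq I$ of \emph{active} indices with $|A|\leq DL$. Let $\la=\la(L)$ be the largest power of two with $\la^{20}\leq L$. A round is run only if $\la\geq\la_0$, where $\la_0\geq2^{20}$ is a sufficiently large absolute constant. In particular, $L<\la^{21}$. Put
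\begin{equation}\label{par}
\tau=\frac{M\la^2}L,\qquad B=\frac{M\la^3}L,\qquad s=\frac M{L\la^2},\qquad G=\frac{DL}{\la^5}.
\end{equation}
Note that $\sqrt M\leq\tau\leq M$ and $GB=DLs=DM/\la^2$.

For the analysis only, rank all indices of $I$ by decreasing $|S_i|$. Let $d_1\geq d_2\geq\cdots$ be the sizes in this order, with $d_r=0$ for $r>|I|$. Call the first $DL/\la^4=\la G$ indices \emph{top}, and define
$$\Delta(L)=\sum_{DL/\la^4<r\leq2DL}d_r .$$
Whatever $A$ is, the sizes $|S_i|$ of its non-top members add up to at most $\Delta(L)$.

Algorithm A takes a point $y\in\F_2^b$ and a linear map $\pi$ on $\F_2^b$ with $B$ bins. It computes the tables
$$t_i=\pi(g_i\chi_y),\qquad i\in A .$$
Computing them one at a time would take up to $2DM\la^3$ queries, which is too many.

For $X\subseteq A$, let $t_X$ be the corresponding table for the direction $\sum_{i\in X}v_i$. It costs $2B$ queries, and
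\begin{equation}\label{tx}
t_X(w)=\sum_{\xi\in S:\ \pi h\xi=w}c(\xi)\chi_y(h\xi)\cdot1\big[\,|\{i\in X:\xi\in S_i\}|\mbox{ is odd}\,\big].
\end{equation}

\mn
{\bf Algorithm A} (i) Add dummy indices with zero directions so that $|A|=DL$. Partition $A$ uniformly at random into $G$ groups of size $\la^5$. A \emph{cell} is a pair of a group and a bin, so there are $GB$ cells. Set $\ka=\la$.

\mn
(ii) In each group, regard the indices as coins. Choose the sets of Lemma \ref{coin} for $\ka$, and $\la$ further uniformly random subsets, called \emph{checks}. Compute $t_X$ for all these sets $X$. For each bin $w$, give the values $t_X(w)$ for the sets of Lemma \ref{coin} to the decoder, and let $(a_i)$ be its output. \emph{Accept} the cell if $t_X(w)=\sum_{i\in X}a_i$ for every check $X$. Otherwise \emph{reject} it.

\mn
(iii) If more than a $\ka/\la^6$ fraction of the cells are rejected, double $\ka$ and repeat (ii) with new random sets. This can happen only while $\ka<\la^6$.

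\mn
(iv) For each $i$, let $\tilde t_i$ have the decoded values in the accepted cells of the group of $i$, and $0$ in its $r_i$ rejected cells. Apply Lemma \ref{exact} to $t_i-\tilde t_i$, with sparsity $r_i+s$ and $\delta=L^{-2}$. The values of $t_i^*$ needed for this are queried through (\ref{hash}) and (\ref{col}). Output the corrected table.

\begin{lemma}\label{tables}
(a) For any fixed $y,\pi$ and $i\in A$, the output for $i$ differs from $t_i$ with probability at most $3L^{-2}$.

\mn
(b) For any fixed $y$ and a uniformly random $\pi$, the expected number of queries is $O(\Delta(L)+DM/\la)$.
\end{lemma}

\begin{proof}
We may suppose that the random sets for all the at most $6\log\la$ values of $\ka$ are drawn in advance. The terms of a cell with bin $w$ are those with $\pi h\xi=w$.

\mn
(a) Call a cell \emph{wild} if one of its terms meets six or more directions of its group. Five given indices other than $i$ all lie in the group of $i$ with probability at most $G^{-5}$. So the expected number of wild cells in this group is at most
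$$M(D/G)^5=M(\la^5/L)^5\leq ML^{-15/4}\leq sL^{-2}.$$

In a cell that is not wild, (\ref{tx}) shows that $t_X(w)-\sum_{i'\in X}a_{i'}$ has degree at most 5 as a function of the indicator vector of $X$. If some decoded value is wrong, then this function is non-zero at a singleton. The checks are independent of the decoded values. By Lemma \ref{basic}(b), the cell is then accepted with probability at most $(31/32)^\la$. Over all values of $\ka$, the expected number of such cells in the group of $i$ is at most
$$6B(31/32)^\la\log\la\leq sL^{-2},$$
because $B=s\la^5$, $L<\la^{21}$ and $\la$ is large.

By Markov's inequality, $t_i-\tilde t_i$ is $(r_i+s)$-sparse with probability at least $1-2L^{-2}$. In that case step (iv) fails with probability at most $L^{-2}$.

\mn
(b) One pass through (ii) asks $O(\ka GB)$ queries. For the last value of $\ka$ we have $\sum_ir_i\leq\ka GB/\la$. Hence (iv) asks
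$$O\big((\ka GB/\la+DLs)\log\la\big)=O(\ka GB)$$
queries. Put $\ka^*=6\Delta(L)/(GB)+12\la$. Since $\ka^*GB=6\Delta(L)+12DM/\la$, it suffices to show that the values of $\ka$ used have expected sum $O(\ka^*)$.

Let $k_u$ be the number of non-top $i\in A$ with $g_i(u)\neq0$. Then $k_u\leq Dn_u$ and $\sum_uk_u\leq\Delta(L)$. Let $\ell_w=\sum_{\pi u=w}k_u$ and $\mu=\sum_uk_u/B$. Distinct labels share a bin with probability $1/B$, so
$$\E\sum_w(\ell_w-\mu)^2\leq\sum_uk_u^2\leq D^2M$$
by Lemma \ref{label}(a).

Fix $\ka\geq\ka^*$. If no term of a cell meets two directions of its group, then $t_X(w)=\sum_{i\in X}t_i(w)$ for all subsets $X$ of the group. The decoder then receives true weighings, and a correct output passes all checks. So a cell can be rejected only for one of four reasons.

\begin{enumerate}
\item Its bin has $\ell_w>\mu+G$. The expected fraction of such bins is at most $D^2M/(G^2B)=\la^7/L\leq\la^{-13}$.

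\item One of its terms meets two directions of its group. The expected number of such cells is at most $MD^2/G$. This is again a fraction $\la^7/L\leq\la^{-13}$.

\item Its bin has $\ell_w\leq\mu+G$, but $t_i(w)\neq0$ for more than $\ka$ members of its group. Including the top indices, the number $\ell$ of $i\in A$ with $t_i(w)\neq0$ is at most $\mu+G+\la G\leq\ka G/6$. The probability over the partition is therefore at most $\binom\ell\ka G^{-\ka}\leq(e/6)^\ka\leq2^{-\la}$.

\item None of the above holds, and the decoder fails. This has probability at most $\la^{-10}$, by Lemma \ref{coin}.
\end{enumerate}

The expected fraction of rejected cells is thus at most $2\la^{-10}$. By Markov's inequality, the algorithm goes on to $2\ka$ with probability at most $2/(\ka\la^4)$. The values below $2\ka^*$ have sum $O(\ka^*)$. Each larger value contributes at most $4/\la^4$ to the expectation, and there are at most $6\log\la$ of them. This proves (b).
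\end{proof}

\subsection{From Sparse Columns to Dense Columns}

The next algorithm outputs a vector $\beta_u\in\F_2^I$ for each $u\in U$.

\mn
{\bf Algorithm B} (Initially $L=L_0$ and $A=I$.)

\mn
(i) If $\la(L)<\la_0/\eps$, go to (vi). Otherwise use the parameters (\ref{par}).

\mn
(ii) \emph{Guess.} Run Algorithm A 100 times, with $y=0$ and independent random maps $\pi$. For each $i\in A$, form the majority estimate of $g_i$ on $U$. Apply Lemma \ref{exact} to the error of this estimate, with sparsity $s$ and $\delta=\la^{-2}$, querying $g_i^*$ through (\ref{col}). Call the corrected estimate $\tilde g_i$.

\mn
(iii) \emph{Test.} Run Algorithm A 100 more times, with independent uniformly random pairs $(y,\pi)$. If $\sigma\neq0$, also draw $L^2$ independent points $z\in\F_2^b$ from the distribution
$$\nu(z)=\frac{\sigma^*(z)^2}{2^b\|\sigma\|_2^2}.$$
\emph{Retire} $i$, removing it from $A$, if the following three conditions hold: $\tilde g_i$ is $\tau$-sparse; the 100 new tables for $i$ equal the corresponding tables $\pi(\tilde g_i\chi_y)$; and $g_i^*(z)=\tilde g_i^*(z)$ at all the points drawn.

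\mn
(iv) \emph{Repair.} Let $A'$ be the set of indices just retired. For $u\in U$ and $i\in A'$, set $\beta_u(i)=1[\tilde g_i(u)\neq0]$. Choose the maps of Lemma \ref{exact} for $\F_2$-valued vectors on $A'$, with $N=DL$, sparsity $D/\la$ and $\delta=1/\la$. Each bin is a set $X\subseteq A'$. For each bin, read directly the column of $v=\sum_{i\in X}v_i$. For each $u$, give the bin values
$$1[g_v(u)\neq0]+\sum_{i\in X}\beta_u(i)\pmod 2$$
to the decoder of Lemma \ref{exact}, and add its output to $\beta_u$.

\mn
(v) If $|A|>DL/\la$, give up and output arbitrary vectors. Otherwise replace $L$ by $L/\la$ and go to (i).

\mn
(vi) Read directly the column of each $i\in A$, and set $\beta_u(i)=1[g_i(u)\neq0]$.

\begin{lemma}\label{test}
Condition on any history before a round, and let $i$ be active.

\mn
(a) If $|S_i|\leq\tau$, then $i$ is retired in this round with probability at least $1-4\la^{-2}$.

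\mn
(b) The probability that $i$ is retired in this round with $\tilde g_i\neq g_i$ is $O(L^{-2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{tables}(a), one of the 200 tables for $i$ is wrong with probability at most $600L^{-2}\leq\la^{-2}$. Allowing for this error, we may analyze the round as if it used the true tables.

\mn
(a) The column $g_i$ is $\tau$-sparse, and $B=\tau\la$. By Lemma \ref{maj}, the majority estimate has at most $M(4/\la)^{50}\leq s\la^{-2}$ wrong entries in expectation. It has more than $s$ with probability at most $\la^{-2}$. Hence $\tilde g_i=g_i$ with probability at least $1-2\la^{-2}$, and then all conditions in (iii) hold.

\mn
(b) Condition on step (ii). Suppose $\tilde g_i$ is $\tau$-sparse and $e=g_i-\tilde g_i\neq0$. Let $Y=\{z:e^*(z)\neq0\}$.

First suppose $|\langle e,\sigma\rangle|\geq\sqrt\tau\|e\|_2$. By Parseval's identity and the Cauchy--Schwarz inequality, with $z$ uniform,
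$$\langle e,\sigma\rangle^2=\big(\E_z[e^*(z)\sigma^*(z)1_Y(z)]\big)^2\leq\|e\|_2^2\,\|\sigma\|_2^2\,\nu(Y).$$
As $\|\sigma\|_2^2\leq M$, we get $\nu(Y)\geq\tau/M\geq1/L$. The $L^2$ points all miss $Y$ with probability at most $\exp(-L)$.

Otherwise, Lemma \ref{label}(b) gives $\|e\|_1\leq12\sqrt\tau\|e\|_2$. By Lemma \ref{basic}(a), $Y$ has density at least $1/(144\tau)$. By (\ref{hash}), the table $\pi(e\chi_y)$ vanishes only if all $B$ points $y+\pi^Tx$ miss $Y$. These points are uniform and pairwise independent. By Chebyshev's inequality, they all miss $Y$ with probability at most $144\tau/B=144/\la$. So all 100 tables agree with probability at most $(144/\la)^{100}\leq L^{-2}$.
\end{proof}

\begin{lemma}\label{core}
Assume (\ref{hyp}) and a good labelling. For each isolated term $\xi$, Algorithm B outputs $\beta_{h\xi}=(\xi\cdot v_i)_{i\in I}$ with probability at least $1-\eps$. It asks $O(\eps^{-20}DM)$ queries in expectation.
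\end{lemma}

\begin{proof}
In each round $L$ is divided by at least $2^{20}$. So the values of $\la$ in different rounds are distinct powers of two, all at least $\la_0/\eps$.

\mn
{\bf Correctness.} Consider one round. At most $DM/\tau=DL/\la^2$ indices have $|S_i|>\tau$. By Lemma \ref{test}(a), at most $5DL/\la^2$ indices remain active in expectation. Hence the algorithm gives up with probability at most $5/\la$.

By Lemma \ref{test}(b), $O(D/L)$ indices are retired with a wrong column in expectation. There are more than $D/\la$ of them with probability at most $1/\la$. If there are at most $D/\la$, then by (\ref{bit}) the error of $\beta_{h\xi}$ on $A'$ before the repair is $(D/\la)$-sparse. Also by (\ref{bit}), the bin values in (iv) for $u=h\xi$ are exactly the tables of this error. So the repair fails with probability at most $1/\la$.

Step (vi) makes no error for an isolated term. The total failure probability is at most $\sum7/\la\leq14\eps/\la_0\leq\eps$.

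\mn
{\bf Query complexity.} In one round, the calls to Algorithm A ask $O(\Delta(L)+DM/\la)$ queries in expectation. The corrections in (ii) ask $O(DLs\log\la)=O(DM/\la)$. The points in (iii) cost at most $2DL^3\leq2DM/\la$ queries. Step (iv) reads $O(D\log\la/\la)$ columns. So the expected cost of the round is
$$O\Big(\Delta(L)+\frac{DM\log\la}{\la}\Big).$$
The second summands add up to $O(DM)$.

For the first summands, note that $d_r$ occurs in $\Delta(L)$ only if $L^{4/5}<r/D\leq2L\leq L^2$. For fixed $r$, this confines $\log L$ to an interval whose ends have ratio $5/2$. Since $\la>L^{1/21}$, each round multiplies $\log L$ by at most $20/21$. Hence each $d_r$ occurs in $O(1)$ rounds, and
$$\sum_L\Delta(L)=O\Big(\sum_rd_r\Big)=O(DM).$$

Finally, $L<(2\la_0/\eps)^{20}$ in step (vi), so that step asks $O(\eps^{-20}DM)$ queries.
\end{proof}

\section{Finding Fourier Coefficients and Hypergraphs}\label{sfour}

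We keep the notation $m,\eps,M,L_0$ of the previous section. We now choose directions whose bits determine a term. Let $d'$ be the least power of two with $d'\geq d$, and put
$$K=\frac{Mn}d,\qquad J=\Big\lceil\frac{12\log K}{\log L_0}\Big\rceil,\qquad D=Jd'=O\Big(d+\frac{d\log(n/d)}{\log 2m}\Big).$$
A term $\xi$ is a $d$-sparse $\F_2$-valued vector on the set of $n$ coordinates. In a table of $\xi$, the value of a bin is $\xi\cdot v$, where $v$ is the indicator of the coordinates in that bin. We call $v$ the direction of the bin.

\mn
{\bf Algorithm C} (i) Choose $J$ independent random maps for tables on the set of coordinates, each with $d'L_0$ bins. Let $v_i$, $i\in I$, be the directions of all these bins. They satisfy (\ref{hyp}).

\mn
(ii) Construct a labelling by Lemma \ref{label}, and run Algorithm B.

\mn
(iii) For each $u\in U$, regard $\beta_u$ as $J$ tables, and let $\xi_u\in\F_2^n$ be the majority estimate.

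\mn
(iv) Choose the maps of Lemma \ref{exact} with $N=n$, sparsity $d/K$ and $\delta=\eps$. For each bin, read directly the column of its direction $v$. For each $u$, decode the bin values $1[g_v(u)\neq0]+\xi_u\cdot v$ and add the result to $\xi_u$.

\mn
(v) Output $\tilde f=\sum(hc)(u)\chi_{\xi_u}$, where the sum is over all $u\in U$ such that $\xi_u$ has weight at most $d$.

\begin{lemma}\label{half}
With probability $1-O(\eps)$, Algorithm C asks
\begin{equation}\label{cost}
O\Big(\eps^{-41}md\Big(1+\frac{\log(n/d)}{\log2m}\Big)\Big)
\end{equation}
queries, and $f-\tilde f$ has degree at most $d$ and at most $m/2$ terms.
\end{lemma}

\begin{proof}
Fix a term $\xi$, and consider (iii) and (iv) run with its true bits. Since $L_0\geq16$, Lemma \ref{maj} shows that the expected number of wrong coordinates after (iii) is at most
$$n(4/L_0)^{J/2}\leq nL_0^{-J/4}\leq nK^{-3}\leq dK^{-2}.$$
There are more than $d/K$ with probability at most $1/K\leq\eps$. So, with the true bits, these two steps return $\xi$ with probability at least $1-2\eps$.

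Call $\xi$ \emph{missed} if it is not isolated or $\xi_{h\xi}\neq\xi$. By Lemmas \ref{label}(a) and \ref{core} and by (\ref{bit}), the expected number of missed terms, counted only when the labelling is good, is at most $\eps m+\eps m+2\eps m$. The labelling is good with probability $1-O(\eps)$. Hence, with probability $1-O(\eps)$, it is good and at most $m/4$ terms are missed.

Every term that is not missed is subtracted from $f$ with its exact coefficient. Every other non-zero summand of $\tilde f$ comes from the label of a missed term, and each label gives at most one summand. Thus $f-\tilde f$ has at most $m/2$ terms. Its degree is at most $d$ by (v).

Step (iv) reads $O((d/K)\log K)=O(d)$ columns. So, given a good labelling, the expected number of queries is $O(\eps^{-20}DM)=O(\eps^{-40}Dm)$. Markov's inequality gives (\ref{cost}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
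For $j=0,1,\dots,\lfloor\log m\rfloor$, run Algorithm C with $m_j=m/2^j$ and $\eps_j=\eps_0/(j+1)^2$, where $\eps_0$ is a small absolute constant. Apply it to $f$ minus the sum of the earlier outputs. A value of this difference costs one query to $f$. Stop if a run exceeds its bound (\ref{cost}) or produces a set $U$ with more than $M$ elements.

All runs succeed with probability $1-O(\sum_j\eps_j)\geq0.99$. The final difference then has fewer than one term, so the outputs add up to $f$. Since $\log2m\leq(j+1)\log2m_j$, the number of queries is
$$O\Big(md\Big(1+\frac{\log(n/d)}{\log m}\Big)\sum_{j\geq0}\frac{(j+1)^{83}}{2^j}\Big)=O\Big(md+\frac{md\log(n/d)}{\log m}\Big).$$
In every run, $M$, $D$ and $2^b$ are polynomial in $n$ and $m$, and so is the running time.

For the last assertion, we verify the answer and start again if the run was stopped or the answer is rejected. Reject an answer with more than $m$ terms. Compare any other answer with $f$ at $\min\{2m,2^d\}\lceil\ln2m\rceil$ random points. By Lemma \ref{basic}(a) and (b), a wrong answer passes with probability at most $1/(2m)$. The number of points is $O(m)$ if $2^d\leq\sqrt m$, and $O(m\log m)=O(md)$ otherwise. The expected number of attempts is less than 2, so the final answer is wrong with probability at most $1/m$.
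\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
The additive query for the set with indicator $x$ returns
$$f(x)=\sum_ew(e)\prod_{i\in e}x_i .$$
Since $x_i=(1-(-1)^{x_i})/2$, this function has degree at most $d$ and at most $2^dm$ terms. Find it by Theorem \ref{main}, and expand each $\chi_\xi(x)=\prod_{i:\xi_i=1}(1-2x_i)$ to obtain the edges and their weights. For fixed $d$, the number of queries is $O(m+\frac{m\log n}{\log m})$. This is $O(\frac{m\log n}{\log m})$ because $m\leq n^d$.
\end{proof}

\section{Lower Bounds}\label{slow}

\begin{proof}[Proof of Theorem \ref{lower}]
To bound randomized algorithms, we choose $f$ at random and fix the coins of the algorithm so that it succeeds with probability at least $2/3$. Let $t$ be its number of queries.

\mn
(a) Fix $m$ terms and give them independent Gaussian coefficients. Each query is a linear equation in the coefficients. After fewer than $m$ queries, their conditional distribution is a Gaussian on an affine space of positive dimension, and any answer is right with probability $0$. Hence $t\geq m$.

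Next, let $W=\sum_{j\leq d}\binom nj\geq(n/d)^d$. Choose $m$ terms uniformly, all with coefficient 1. There are $\binom Wm\geq(W/m)^m$ choices, and each query has at most $m+1$ possible answers. Thus
$$t\log(m+1)\geq md\log(n/d)-m\log m-1 .$$
With $t\geq m$, this gives $3t\log(m+1)\geq md\log(n/d)$.

\mn
(b) Let $a=\lfloor\log m\rfloor$ and $k=d-a\geq d/2$. Let $f$ depend only on the first $d$ coordinates, and let it be the indicator of a random $k$-dimensional subspace of $\F_2^d$. It has $2^a\leq m$ terms, and there are at least $2^{ak}$ such subspaces.

Call a query \emph{new} if its answer is 1 and its first $d$ coordinates lie outside the span of those of the earlier queries with answer 1. There are at most $k$ new queries, and their positions determine all the answers. So the number of possible runs is at most $\sum_{j\leq k}\binom tj\leq(e(t+k)/k)^k$. It follows that $e(t+k)/k\geq\frac23\cdot2^a$, which gives $t=\Omega(md)$ when $m\geq8$. For $m<8$, take a random character of the first $d$ coordinates. The answers are binary, so $t\geq d-1$.

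\mn
(c) Let $a=\lfloor\log m\rfloor-1$. Let $\Xi$ be the set of points of weight at most $d-a$ supported on the last $n-a$ coordinates. Then
$$|\Xi|\geq\max\{2,n/d\}^{d-a}\geq\max\{4,(2n/d)^{d/4}\}.$$
For $y\in\F_2^a$, let $C_y$ be the subcube on which the first $a$ coordinates equal $y$. For $\xi\in\Xi$, the function $f_{y,\xi}=1_{C_y}\chi_\xi$ has $2^a\leq m/2$ terms and degree at most $d$.

Run a deterministic algorithm on the zero function. Some $C_y$ contains at most $t/2^a$ of its queries. If $t/2^a<\log|\Xi|$, then two distinct $\xi,\eta\in\Xi$ have characters that agree on these queries. The algorithm then cannot distinguish $f_{y,\xi}-f_{y,\eta}$ from $0$. Hence $t\geq2^a\log|\Xi|$.

For a non-adaptive algorithm, take $f=f_{y,\xi}$ with $y$ and $\xi$ uniform. At least $3/4$ of the subcubes contain at most $4t/2^a$ queries. So the success probability is at most $\frac14+2^{4t/2^a}/|\Xi|$. This forces $2^{4t/2^a}\geq\frac5{12}|\Xi|\geq|\Xi|^{1/3}$. In both cases $t=\Omega(md\log(2n/d))$.
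\end{proof}

\begin{proof}[Proof of Corollary \ref{tight}]
The upper bound is Theorem \ref{main}. If $d\geq2\log m$, combine (a) and (b) of Theorem \ref{lower}. Suppose $d<2\log m$ and $m\leq n^C$. For large $m$ we have $\log(n/d)\geq\frac1{2C}\log m$, and for bounded $m$ the degree is bounded. In either case (a) suffices.
\end{proof}

\section{Concluding Remarks}

Corollary \ref{tight} determines the query complexity except when $d<2\log m$ and $m$ is superpolynomial in $n$. Theorem \ref{main} still applies there, but we do not know whether the summand $md$ is necessary.

For hypergraphs of growing rank, our reduction loses a factor $2^d$, which the algorithm of \cite{EKPR26} avoids. It would be interesting to know whether the bound of Theorem \ref{main} holds for positively weighted hypergraphs of every rank.

Kim \cite{K12} asked whether a deterministic polynomial time algorithm can attain the optimal bound for coins. Theorem \ref{lower}(c) shows that the analogous question has a negative answer when $d\geq2\log m$ and both $m$ and $n/d$ tend to infinity, even with unlimited time. We do not know the smallest degree at which randomness or adaptivity becomes necessary.

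\section*{Appendix: Proofs of Lemmas \ref{basic}, \ref{maj} and \ref{exact}}

\begin{proof}[Proof of Lemma \ref{basic}]
(a) Since $|g^*|\leq\|g\|_1$ everywhere,
$$\|g\|_2^2=\E[g^*(y)^2]\leq\|g\|_1^2\Pr[g^*(y)\neq0].$$
The second inequality is the Cauchy--Schwarz inequality.

(b) Take $u\in\supp g$ of largest weight. However the coordinates outside the support of $u$ are fixed, the coefficient of $\chi_u$ in the restricted function is still $g(u)$. So each of these subcubes, which has at most $2^j$ points, contains a non-zero value.

(c) The characters $\chi_u$, $u\in U$, are linearly independent. Gaussian elimination finds $|U|$ points at which their matrix of values is invertible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{maj}]
A table gives the right value for $u$ unless another point of $\supp g$ shares the bin of $u$. This has probability at most $s/B$, independently for each table. The estimate is wrong only if this happens in at least $R/2$ tables. We may assume $s\leq B$, and then the probability is at most $2^R(s/B)^{R/2}$.
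\end{proof}

\begin{proof}[Proof of Lemma \ref{exact}]
Let $s_k=s/2^k$. We run one stage for each $k\geq0$ with $s_k\geq1$, starting from the estimate $0$. Stage $k$ uses
$$R_k=\Big\lceil\log\frac{4^{k+1}(N/s+2)}{\delta}\Big\rceil$$
new random tables, whose number of bins is the least power of two that is at least $16s_k$. By linearity we know these tables for the error of the current estimate. We add the majority estimate of that error to the current estimate.

Suppose the error is $s_k$-sparse before stage $k$. By Lemma \ref{maj}, the expected number of wrong entries after the stage is at most $N2^{-R_k}\leq s_{k+1}\delta/2^{k+1}$. So the new error is $s_{k+1}$-sparse with probability at least $1-\delta/2^{k+1}$. With probability at least $1-\delta$, the final error has fewer than one non-zero entry. The total number of bins is at most $\sum_k32s_kR_k=O(s\log\frac{N/s+2}\delta)$.
\end{proof}

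\end{document}
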